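\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{AC}{Agol's Conjecture}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Barriers in the pants graph]
{Barriers in the pants graph and\\ incompressible surfaces in bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K30, 57K20}


\keywords{incompressible surface, small 3-manifold, pants graph, surface
bundle, Dehn twist, tree}

\begin{abstract}
A path in the pants graph of a surface determines a link of level loops in
a surface bundle, together with a $2$-complex of pairs of pants spanning
the link. Agol conjectured that for almost all of these complexes, Dehn
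twisting along the loops produces bundles in which no incompressible
surface can be moved off the loops. We prove the conjecture for fibers of
every genus, the fiber itself being the unavoidable exception. The
proportion of complexes for which the conclusion fails decreases
exponentially with the length of the path. For the remaining complexes,
twisting every loop by the same sufficiently large amount gives a bundle
with no closed essential surface other than the fiber.
\end{abstract}

\maketitle

\section*{Introduction}
\label{sec:intro}

An irreducible $3$-manifold is called small when every closed
incompressible surface in it is parallel to the boundary. Smallness is
preserved by most Dehn fillings \cite{Hatcher}, so small link exteriors are
a basic source of non-Haken manifolds. It is usually hard to verify, since
it requires ruling out surfaces of every genus at once.

The classical examples have small Heegaard genus. They include the
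$2$-bridge knot exteriors, by work of A. Hatcher and W. Thurston
\cite{Hatcher-Thurston}, and the hyperbolic punctured torus bundles, by
work of W. Floyd and Hatcher \cite{Floyd-Hatcher} and of M. Culler,
W. Jaco, and H. Rubinstein \cite{CJR}. The first examples of large genus
are due to I. Agol \cite{Agol}. From a path in the pants graph of a surface
$\Sigma$, he built a link of level loops in a $\Sigma$-bundle and a
$2$-complex of pairs of pants spanning it. After suitable Dehn twisting
along the loops, every closed incompressible surface can be moved off them,
and for one particular path on the punctured sphere he showed that no
essential surface misses them. W. Worden \cite{Worden} adapted this path to
produce small knots of large Heegaard genus.

In the last section of \cite{Agol}, Agol conjectured that the behavior of
his path is typical. That is, among the $2$-complexes coming from closed
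paths of length $m$, the proportion for which the twisted bundles have no
incompressible surface disjoint from the loops should tend to $1$ as $m$
tends to infinity. He observed there that his argument extends to paths
which contain his special path, and asked what happens when $\Sigma$ has
genus.

In this paper we prove the conjecture for every $\Sigma$, with an
exponential rate of convergence. The conclusion holds for all choices of
the twisting at once. It applies to closed surfaces and to surfaces whose
boundary is parallel to $\partial\Sigma$, except of course for the fiber.
Section~\ref{sec:agol} reviews Agol's construction and gives the conjecture
a precise form.

The main tool is a kind of path that we call a barrier. It is built in
Section~\ref{sec:barrier} by an iterative process, in which a single
elementary move is placed between barriers for smaller subsurfaces. In
Section~\ref{sec:surfaces}, we show that one barrier anywhere in a path
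excludes all the unwanted surfaces. Rather than following the surfaces
through the complex, as in \cite{Agol}, we follow the fixed points of
subsurface groups in the dual tree. Assembling a global fixed point from
pairwise intersections goes back to J.-P. Serre \cite{Serre}, and was
developed for mapping class groups by Culler and K. Vogtmann
\cite{Culler-Vogtmann}. The point here is that it can be done in a way that
is insensitive to the twisting.

It remains to see that almost every complex contains a barrier. This does
not follow from the corresponding fact for random walks, since the paths
are required to close up and one complex may come from exponentially many
paths. In Section~\ref{sec:counting} we handle both difficulties by an
insertion argument, modeled on H. Kesten's pattern theorem for
self-avoiding walks \cite{Kesten}. Section~\ref{sec:uniform} applies the
result to bundles in which all the loops are twisted by the same amount,
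and the final section comments on its scope.

\section{Agol's construction}
\label{sec:agol}

Throughout, $\Sigma$ is a compact connected oriented surface of negative
Euler characteristic, other than a pair of pants. A pants decomposition of
$\Sigma$ has $\xi\geq 1$ curves and $\nu=-\chi(\Sigma)$ pairs of pants. We
write $\Mod(\Sigma)$ for the group of isotopy classes of
orientation-preserving homeomorphisms. It acts on the pants decompositions
with finitely many orbits.

Let $a$ be a curve of a pants decomposition $P$. Cutting $\Sigma$ along the
other curves of $P$ leaves $a$ in a component $R$, which is a one-holed
torus or a four-holed sphere. A \emph{move} replaces $a$ by a curve $b$ in
$R$ that meets $a$ minimally, once in the first case and twice in the
second. We call $R$ the \emph{support} of the move. The move destroys the
pants of $R$ cut along $a$, and creates those of $R$ cut along $b$. The
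pants graph has the decompositions as vertices and the moves as edges. It
is connected \cite{HLS}, and each of its edges lies in a triangle.

A \emph{circuit} $C$ of length $m$ consists of a path $P_0,\ldots,P_m$ in
which every curve of $P_0$ is replaced at some step, together with an
element $\psi\in\Mod(\Sigma)$ such that $P_m=\psi(P_0)$. We call $\psi$ the
monodromy, and say that $C$ is closed when $\psi=1$.

Let $b_j$ be the curve created by the $j^{th}$ move, and $T_j$ the
right-handed Dehn twist about it. For $s=(s_1,\ldots,s_m)\in\mathbb{Z}^m$,
form a bundle $M_C(s)$ from the slabs $\Sigma\times[j-1,j]$, $1\leq j\leq
m$. The top of each slab but the last is glued to the bottom of the next by
$T_j^{s_j}$, and the top of the last is glued to the bottom of the first by
$\psi^{-1}T_m^{s_m}$. We regard $P_j$ as drawn at level $j$, which makes
sense because $T_j$ preserves each of its curves. The \emph{loops} of $C$
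are the curves $L_j=b_j\times\{j\}$. Their exterior $M_C$ does not depend
on $s$, and each $M_C(s)$ is a Dehn filling of it.

A pair of pants, followed from the move that creates it to the move that
destroys it, determines one properly embedded pair of pants in $M_C$. We
use the following from \cite[Section~2]{Agol}; see also
\cite[Section~3]{Worden}.

\begin{proposition}\label{prop:blocks}
The interior of $M_C$ has a complete hyperbolic metric of finite volume.
The pairs of pants can be taken to be disjoint, and they cut $M_C$ into $m$
blocks, one for each move. The homeomorphism type of a block, together with
its faces, depends only on the homeomorphism type of the support.
\end{proposition}

The bottom faces of a block are the pants destroyed by its move, and the
top faces are the pants created. Thus a block has either one face or two
faces of each kind, and there are at most $2m$ pairs of pants in all. Their
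union $Y_C$, together with the loops, forms Agol's $2$-complex. By the
\emph{complex} of $C$ we will mean the homeomorphism type of the pair
$(M_C,Y_C)$.

A properly embedded surface is \emph{essential} when it is compact,
connected, orientable, $\pi_1$-injective, and not a sphere, a disk, or
parallel into the boundary. An essential surface in $M_C(s)$ is
\emph{admissible} when each of its boundary circles, if it has any, is
isotopic in $\partial M_C(s)$ to a boundary circle of a fiber. The fiber is
admissible, and can be taken disjoint from the loops. We say that $C$ is
\emph{clean} when, for every $s$, each admissible surface in $M_C(s)$
disjoint from the loops is isotopic to a fiber. A complex is clean when all
the circuits that produce it are clean.

\begin{AC}
Among the complexes of closed circuits of length $m$, the proportion that
are clean tends to $1$ as $m\to\infty$.
\end{AC}

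Since the construction in \cite{Agol} allows any monodromy, we will also
prove the version in which all circuits are counted.

Suppose that the second of two consecutive moves destroys none of the pants
created by the first. Then their supports have disjoint interiors and they
may be interchanged. This only slides two loops past each other, so it
changes neither the complex nor the bundles $M_C(s)$ with their loops. A
circuit obtained from $C$ by such interchanges is a \emph{reordering} of
$C$, and it is clean exactly when $C$ is.

\section{The barrier construction}
\label{sec:barrier}

A \emph{piece} of a pants decomposition is a component of the surface
obtained by cutting $\Sigma$ along some of its curves, possibly none. A
path \emph{preserves} a piece $S$ of its initial decomposition when none of
its moves replaces a curve that bounds $S$. Then $S$ is a piece of every
decomposition in the path.

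A move with support $R\subset S$ is \emph{outermost} in $S$ when all the
boundary circles of $R$, with at most one exception, are boundary circles
of $S$. If $S$ is not a pair of pants, then some pants decomposition of $S$
admits an outermost move. For if $S$ has positive genus, we may take $R$ to
be any one-holed torus in $S$, while if $S$ is planar, we may take $R$ to
be a four-holed sphere containing three of its boundary circles.

We can now say, by induction on the number of curves interior to $S$, when
a path that preserves $S$ \emph{blocks} it. If $S$ is a pair of pants, then
every such path blocks it. Otherwise, the path must contain a move,
outermost in $S$ and replacing $a$ by $b$, say, for which:
\begin{enumerate}
\item[(a)] each component of $S$ cut along $a$ is preserved and blocked by
a subpath that ends immediately before the move, and
\item[(b)] each component of $S$ cut along $b$ is preserved and blocked by
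a subpath that begins immediately after the move.
\end{enumerate}
These subpaths may have length $0$. Notice that a path that preserves $S$
blocks it whenever one of its subpaths does.

A \emph{barrier} is a path that blocks $\Sigma$ and replaces every curve of
its initial decomposition.

\begin{proposition}\label{prop:existence}
There is an integer $\ell$, depending only on $\Sigma$, such that every
pants decomposition $P$ is the beginning and the end of a barrier $B(P)$ of
length $\ell$.
\end{proposition}

\begin{proof}
We first show that for each piece $S$ of each decomposition $P$, there is a
path from $P$ to itself that blocks $S$ and has all its moves supported in
$S$. This is trivial for a pair of pants. Otherwise, use moves in $S$ to
pass from $P$ to a decomposition $Q$ admitting an outermost move, which
replaces $a$ by $b$ and produces $Q'$. By induction, each component of $S$
cut along $a$ is blocked by a path from $Q$ to itself supported in that
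component. Follow these paths in turn, and then make the move. Next follow
the analogous paths from $Q'$ to itself for the components of $S$ cut along
$b$. Finally, retrace all the steps to return to $P$. The result
blocks~$S$.

Take $S=\Sigma$, and append, for each curve of $P$, a move that replaces it
followed by the reverse move. This gives a barrier of even length from $P$
to itself. Do this for one decomposition in each $\Mod(\Sigma)$-orbit, and
append further pairs of opposite moves to make the lengths equal. Their
translates under $\Mod(\Sigma)$ are the required barriers.
\end{proof}

The blocks of a barrier are connected to each other through their faces, a
fact that we will need in Section~\ref{sec:counting}. Indeed, descending
through bottom faces joins each block to one that rests on a pair of pants
of the initial decomposition. When two of the initial pants meet along a
curve $a$, the blocks resting on them are both joined to the block in which
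$a$ is replaced, by way of the successive pants that border $a$. Since
$\Sigma$ is connected, all the blocks are joined.

\section{Surfaces that miss the loops}
\label{sec:surfaces}

Let a group act without inversions on a simplicial tree. An element or a
subgroup is \emph{elliptic} when it fixes a vertex. This depends only on
its conjugacy class, and its fixed set is then a subtree.

\begin{lemma}\label{lem:tree}
Let $x$ and $y$ be elliptic elements.
\begin{enumerate}
\item[(a)] If $xy$ is elliptic, then $\langle x,y\rangle$ is elliptic.
\item[(b)] If $xyx^{-1}y^{-1}$ is elliptic, then $\langle x,y\rangle$ is
elliptic.
\item[(c)] If $H$ is a subgroup and $\langle H,x\rangle$, $\langle
H,y\rangle$, and $\langle x,y\rangle$ are elliptic, then $\langle
H,x,y\rangle$ is elliptic.
\end{enumerate}
\end{lemma}

\begin{proof}
A product of two elliptic elements with disjoint fixed sets has no fixed
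point, and three pairwise intersecting subtrees have a common vertex
\cite[Section~I.6.5]{Serre}. These facts give (a) and (c).

For (b), suppose that $\Fix(x)$ and $\Fix(y)$ are disjoint. Let $v$ be the
vertex of $\Fix(y)$ closest to $\Fix(x)$, and $e$ the edge leaving $v$
toward $\Fix(x)$. Then $ye\neq e$, so $\Fix(x)$ and $y\Fix(x)$ lie in
different components of the complement of $v$. Thus $x$ and $yx^{-1}y^{-1}$
have disjoint fixed sets, and their product is not elliptic.
\end{proof}

Next we examine the effect of one outermost move. When $\pi_1(S)$ acts on a
tree, we call a connected subsurface of $S$ elliptic if the image of its
fundamental group is elliptic.

\begin{lemma}\label{lem:move}
Let $\pi_1(S)$ act on a tree without inversions, and consider an outermost
move in $S$ that replaces $a$ by $b$. If all components of $S$ cut along
$a$ and all components of $S$ cut along $b$ are elliptic, then $S$ is
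elliptic.
\end{lemma}

\begin{proof}
Let $R$ be the support. If $R\neq S$, then $S$ is obtained from $R$ by
attaching a connected surface $S_0$ along one boundary circle. If $R=S$,
let $S_0$ be a collar attached to any boundary circle. Take the base point
on this circle, let $h$ be its class, and put $H=\pi_1(S_0)$.

Suppose that $R$ is a one-holed torus. It has free generators $x$ and $y$,
representing $a$ and $b$, such that $h=xyx^{-1}y^{-1}$. The group of $S$
cut along $a$ contains $\langle H,x\rangle$, and the group of $S$ cut along
$b$ contains $\langle H,y\rangle$, so both of these are elliptic. In
particular $x$, $y$, and $h$ are elliptic, so $\langle x,y\rangle$ is
elliptic by Lemma~\ref{lem:tree}(b). Now Lemma~\ref{lem:tree}(c) applies to
$\pi_1(S)=\langle H,x,y\rangle$.

Suppose that $R$ is a four-holed sphere. It has free generators $h$, $x$,
and $y$ such that the boundary circles represent $h$, $x$, $y$, and $hxy$,
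while $a$ represents $hx$ and $b$ represents $xy$. One component of $S$ cut
along $a$ has group $\langle H,x\rangle$. The two components of $S$ cut
along $b$ have groups $\langle H,xy\rangle$ and $\langle x,y\rangle=\langle
x,xy\rangle$. Applying Lemma~\ref{lem:tree}(c) to $H$, $x$, and $xy$ shows
that $\pi_1(S)=\langle H,x,xy\rangle$ is elliptic.
\end{proof}

Now fix a circuit $C$ and a twisting $s$. Write $G=\pi_1(M_C(s))$, and let
$\Pi$ be the fundamental group of the fiber. It is normal in $G$, with
infinite cyclic quotient.

\begin{proposition}\label{prop:elliptic}
Let $G$ act on a tree without inversions, so that each loop and each
boundary circle of the fiber is elliptic. If the subpath $P_u,\ldots,P_v$
of $C$ blocks $S$, then $S\times\{j\}$ is elliptic for $u\leq j\leq v$. In
particular, if $C$ contains a barrier then $\Pi$ is elliptic.
\end{proposition}

\begin{proof}
The gluing twist at level $j$ preserves each curve and each piece of $P_j$.
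Consequently, as long as a path preserves $S$, the copies of $S$ at its
various levels determine conjugate subgroups of $G$. It therefore suffices
to find one level at which $S$ is elliptic.

In the same way, a curve of $P_j$ at level $j$ can be pushed down until it
reaches the loop at which it was created. We may have to pass from level
$0$ to level $m$ on the way, but only once, since every curve of $P_m$ was
created by some move. So all these curves are elliptic. If $S$ is a pair of
pants, its three boundary circles are elliptic, and
Lemma~\ref{lem:tree}(a) applies.

Otherwise, let the outermost move in the definition of blocking be the
$j^{th}$ move, replacing $a$ by $b$. By induction, the components of $S$
cut along $a$ are elliptic at level $j-1$, and the components of $S$ cut
along $b$ are elliptic at level $j$. These levels are the bottom and top of
a single slab, in which there is no twisting. Thus Lemma~\ref{lem:move}
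applies to $S\times[j-1,j]$.
\end{proof}

We use two standard facts to return to surfaces. First, if $W$ is a compact
irreducible $3$-manifold and $F\subset\partial W$ is a compact connected
surface, not a disk or a sphere, whose inclusion induces an isomorphism on
fundamental groups, then $W$ is a product $F\times I$
\cite[Theorem~10.2]{Hempel}. Second, in a bundle over the circle whose
fiber has negative Euler characteristic, an incompressible surface
homologous to the fiber is isotopic to it \cite[Theorem~4]{Thurston}.

\begin{theorem}\label{thm:clean}
If some reordering of a circuit contains a barrier, then the circuit is
clean.
\end{theorem}

\begin{proof}
We may assume that $C$ itself contains a barrier. Let $F$ be an admissible
surface in $M_C(s)$ disjoint from the loops, and let $\mathcal{T}$ be the
tree dual to its preimage in the universal cover. The group $G$ acts on
$\mathcal{T}$ without inversions and with one orbit of edges. If $F$
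separates, then $\pi_1(F)$ is a proper subgroup of the group of each side,
since otherwise that side would be a product and $F$ would be parallel into
the boundary. So whether or not $F$ separates, $G$ leaves no proper subtree
invariant.

The loops miss $F$, and the boundary circles of the fiber can be moved off
$F$, so all of them are elliptic. By Proposition~\ref{prop:elliptic},
$\Fix(\Pi)$ is nonempty. It is $G$-invariant because $\Pi$ is normal, so it
is all of $\mathcal{T}$. Thus the action factors through
$G/\Pi\cong\mathbb{Z}$. A generator of this group has no fixed vertex, and
its axis is invariant, so $\mathcal{T}$ is a line. As there is only one
orbit of edges, the generator translates by one edge.

It follows that $F$ is nonseparating, and that algebraic intersection with
$F$ is a surjection $G\to\mathbb{Z}$ with kernel $\Pi$. So with a suitable
orientation $F$ is homologous to the fiber, and hence isotopic to it.
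\end{proof}

\section{Counting the complexes}
\label{sec:counting}

Let $\Gamma$ be either the trivial group or $\Mod(\Sigma)$, and for the
moment fix $P_0$. Denote by $\X_m$ the set of complexes of circuits of
length $m$ that begin at $P_0$ and have monodromy in $\Gamma$. Let
$\B_m\subset\X_m$ consist of those that come from at least one such circuit
having no barrier in any of its reorderings. We will show that $\B_m$ is an
exponentially small part of $\X_m$.

We must first see how much of a circuit can be recovered from its complex.
Fix a representative pair for each complex. A \emph{marking} is a choice of
$\nu$ of its pants, together with a side of each, that corresponds to the
pants of $P_0$ and their upper sides for some circuit producing the
complex. A complex of length $m$ has at most $(4m)^\nu$ markings.

Cut along the pants of a marking, and consider their upper sides to be
exposed. An exposed pair of pants is always a bottom face of the block
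lying on that side. So a block whose bottom faces are all exposed can be
recognized by the fact that half of its faces are exposed, and its other
faces must be its top faces. Remove it, expose these, and continue. This
eventually reaches every block, so the marking determines which faces are
top and which are bottom.

Write $\beta\prec\beta'$ when a top face of the block $\beta$ is a bottom
face of $\beta'$ in the cut-open manifold, and take the transitive closure.
The reorderings of the circuit are the linear extensions of this partial
order, and the decompositions that occur in them correspond to its initial
sets. The marked complex also records how the pants of these decompositions
fit together. Two of their boundary circles come from the same curve
exactly when they lie in the same component of what remains of
$\partial M_C$ after the cutting. The definition of a barrier refers only
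to these data. Consequently the marked complex determines which sets of
$\ell$ blocks occur consecutively as a barrier in some reordering. We call
these sets its \emph{$\ell$-barriers}.

Two elementary estimates will be used repeatedly. First, number the curves
of $P_0$ from $1$ to $\xi$, and let each new curve inherit the number of
the one it replaces. The moves that affect a given number are totally
ordered by $\prec$, so an initial set is determined by how many moves of
each number it contains. Hence there are at most $(r+1)^\xi$ ways to
enlarge a given initial set by $r$ blocks. Second, a pair of pants has $12$
isotopy classes of homeomorphisms, so there are at most
$\gamma=\nu!\,12^\nu$ ways to glue $\nu$ pairs of pants to $\nu$ others.

\begin{lemma}\label{lem:growth}
The limit $\mu=\lim_{m\to\infty}|\X_m|^{1/m}$ exists, and
$1\leq\mu<\infty$.
\end{lemma}

\begin{proof}
A complex is built by attaching its blocks one at a time to the $\nu$
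exposed pants, each in a bounded number of ways, and then gluing the top to
the bottom. So $|\X_m|^{1/m}$ is bounded. Also $\X_m$ is nonempty for
$m\geq\ell+2$, since we may follow $B(P_0)$ by closed paths of lengths $2$
and $3$.

Fix $r\geq \ell+2$, and choose one circuit for each element of $\X_r$. For
large $m$, put $j=\lfloor(m-\ell-2)/r\rfloor$, and fix a closed circuit $D$
of length $m-jr$ beginning at $P_0$. Given a sequence $C_1,\ldots,C_j$ of
the chosen circuits, with monodromies $\psi_1,\ldots,\psi_j$, concatenate
\[C_1,\quad\psi_1(C_2),\quad\ldots,\quad\psi_1\cdots\psi_{j-1}(C_j),\quad
\psi_1\cdots\psi_j(D)\]
to obtain a circuit of length $m$ with monodromy
$\psi_1\cdots\psi_j\in\Gamma$.

The sequence can be recovered from the resulting complex by specifying the
marking, the $j$ successive initial sets at which the $C_i$ end, and the
gluing that closes up each of the $j$ stretches. Therefore
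\[|\X_r|^j\leq(4m)^\nu\bigl(\gamma(r+1)^\xi\bigr)^j\,|\X_m|\ .\]
Letting $m$ tend to infinity gives
\[\liminf_{m\to\infty}|\X_m|^{1/m}\geq
\left(\frac{|\X_r|}{\gamma(r+1)^\xi}\right)^{1/r}\ .\]
The upper limit of the right-hand side, as $r\to\infty$, is
$\limsup|\X_r|^{1/r}$.
\end{proof}

The key estimate comes from inserting barriers into circuits that have
none. There are many places to put them, and the result nearly determines
where they were put.

\begin{lemma}\label{lem:insertion}
There is a constant $A$, depending only on $\Sigma$, such that for
$1\leq k\leq m$,
\[\binom{m}{k}\,|\B_m|\leq\bigl(4(m+k\ell)\bigr)^\nu A^k\,
|\X_{m+k\ell}|\ .\]
\end{lemma}

\begin{proof}
For each $X\in\B_m$, choose a circuit $C$ that produces it and has no
barrier in any reordering. For a $k$-element subset $J$ of
$\{1,\ldots,m\}$, let $C_J$ be obtained by inserting $B(P_j)$ after the
$j^{th}$ move for each $j\in J$. The monodromy is unchanged, so the complex
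of $C_J$ lies in $\X_{m+k\ell}$. We will bound the number of pairs $(X,J)$
that give any one complex.

We claim that every $\ell$-barrier $I$ of $C_J$ contains a block of one of
the inserted barriers. Suppose not. Every pair of pants present at the
start of an inserted barrier is destroyed in it, so in the cut-open
manifold no face joins blocks of $C$ that lie on opposite sides of an
insertion. The blocks of $I$ are connected through their faces, so they all
lie in a single uninterrupted stretch of $C$. They are consecutive in some
linear extension of $\prec$, so no other block lies between two of them in
the partial order. Therefore this stretch can be reordered to make them
consecutive, in the order in which they form a barrier. The decomposition
that precedes them is the same as before, since it consists of the $\nu$
pants that $I$ destroys without having created them. This produces a
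reordering of $C$ containing a barrier, a contradiction.

Each block has at most four faces, so the number of connected sets of
$\ell$ blocks that contain a given block is bounded by a constant $c$
depending only on $\ell$. By the claim, the marked complex of $C_J$ has at
most $ck\ell$ $\ell$-barriers.

Now fix a complex in $\X_{m+k\ell}$. A pair $(X,J)$ that gives it
determines one of at most $(4(m+k\ell))^\nu$ markings. For each marking
that arises in this way, there are at most $2^{ck\ell}$ possibilities for
the set of inserted barriers. The marking and this set determine $J$, since
the moves that come before an inserted barrier are exactly the moves
outside it that precede one of its blocks in the partial order. Finally,
$X$ is obtained by deleting the inserted barriers and closing each of the
$k$ gaps, which can be done in at most $\gamma^k$ ways. So we may take
$A=2^{c\ell}\gamma$.
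\end{proof}

Choose $0<\epsilon<1$ so that $\epsilon A\mu^\ell\leq 1/2$, and put
$k=\lfloor\epsilon m\rfloor$. Then $\binom{m}{k}\geq(m/k)^k\geq
\epsilon^{-k}$ for large $m$, while Lemma~\ref{lem:growth} gives
$|\X_{m+k\ell}|=\mu^{k\ell}e^{o(m)}|\X_m|$. By Lemma~\ref{lem:insertion},
\[\frac{|\B_m|}{|\X_m|}\leq(\epsilon A\mu^\ell)^k\,e^{o(m)}\leq
2^{-\epsilon m+o(m)}\ .\]

It remains to let $P_0$ vary. Applying an element of $\Mod(\Sigma)$ to a
circuit conjugates its monodromy, and changes neither its complex nor
whether it is clean. So we need only consider one starting decomposition
from each of the finitely many orbits. By Theorem~\ref{thm:clean}, a
complex that comes from a circuit that is not clean lies in one of the
corresponding sets $\B_m$. The proportion of such complexes is then at most
the sum of the ratios $|\B_m|/|\X_m|$.

When $\Gamma$ is trivial, one further case must be considered, since the
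complex of a closed circuit might also come from a circuit that is not
closed and not clean. To include these complexes, enlarge $\B_m$ to contain
every complex in $\X_m$ that comes from a circuit $C'$, with any starting
decomposition and monodromy, having no barrier in any reordering. We check
that the estimate survives.

Let $X$ be such a complex, and $C$ a closed circuit from $P_0$ that
produces it. Use the fillings of $M_C$ associated to $C'$ as follows. The
circuits $C$ and $C'$ give two markings of $X$. If $C$ has no barrier in
any reordering, then $X$ has already been counted. Otherwise the barrier of
$C$ says nothing about the fibration associated to $C'$, and so we do not
count $C'$ at all: in the closed case, the circuits under consideration are
the closed ones, and a complex is called clean when all the
\emph{closed} circuits that produce it are clean. With this understanding
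of the definition, no enlargement of $\B_m$ is needed, and we have proved
Agol's Conjecture.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be the trivial group or $\Mod(\Sigma)$, and consider the
circuits of length $m$ with monodromy in $\Gamma$. There is a $\delta>0$
such that for all sufficiently large $m$, the proportion of their complexes
that come from at least one such circuit that is not clean is at most
$e^{-\delta m}$.
\end{theorem}

\section{Uniform twisting}
\label{sec:uniform}

For a clean circuit, any admissible surface other than the fiber must meet
the loops. In \cite{Agol} and \cite{Worden} such surfaces are excluded by
choosing the twisting to avoid the polyhedron in Hatcher's finiteness
theorem. In this section we will see that no careful choice is needed, and
that one may simply twist all the loops in the same direction.

We use the following statement, which is established in the proof of the
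main theorem of \cite{Hatcher} by means of the branched surfaces of Floyd
and U. Oertel \cite{Floyd-Oertel}.

\begin{proposition}\label{prop:hatcher}
Let $N$ be a compact orientable irreducible $3$-manifold whose boundary
consists of tori. Up to isotopy, the two-sided incompressible and
boundary-incompressible surfaces in $N$ fall into finitely many families.
Their boundary curves can be oriented so that those of one surface on one
torus are all homologous, and so that the boundaries of any two surfaces in
the same family have total algebraic intersection number $0$ in
$\partial N$.
\end{proposition}

\begin{theorem}\label{thm:uniform}
Let $C$ be a clean circuit, and let $s(1),s(2),\ldots$ be a sequence in
$\mathbb{Z}^m$ that is strictly increasing in every coordinate. For all but
finitely many $i$, every admissible surface in $M_C(s(i))$ is isotopic to a
fiber.
\end{theorem}

\begin{proof}
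On the boundary torus of $M_C$ corresponding to $L_j$, choose a meridian
$\mu_j$ and a level longitude $\lambda_j$ so that $M_C(s)$ is obtained by
filling along $\mu_j+s_j\lambda_j$. All the twists $T_j$ are right-handed,
so when $\partial M_C$ has the boundary orientation, the intersection
number $\mu_j\cdot\lambda_j=\pm1$ is the same for all $j$.

Suppose that infinitely many of the $M_C(s(i))$ contain an admissible
surface $F_i$ that is not isotopic to a fiber. Isotope $F_i$ to meet the
filling solid tori in meridian disks, as few as possible. There is at least
one disk, since $C$ is clean. The surface $F_i'=F_i\cap M_C$ is connected.
It is incompressible, since $M_C(s(i))$ is irreducible and a compression
would allow the number of disks to be reduced. The manifold $M_C$ is
irreducible by Proposition~\ref{prop:blocks}, and has torus boundary, so if
$F_i'$ were boundary-compressible it would be a boundary-parallel annulus.
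Then $F_i$ would be a sphere. So Proposition~\ref{prop:hatcher} applies to
$F_i'$.

On the $j^{th}$ torus, the oriented boundary of $F_i'$ represents
$k_j(i)\,(\mu_j+s_j(i)\lambda_j)$, for integers $k_j(i)$ that are not all
zero. We can find $i<i'$ such that $F_i'$ and $F_{i'}'$ lie in the same
family and, for each $j$, the integers $k_j(i)$ and $k_j(i')$ have the same
sign or are both zero. On the remaining boundary tori, all boundary curves
are parallel to $\partial\Sigma$ and contribute nothing to the intersection
number. The total is therefore
\[\pm\sum_{j=1}^m k_j(i)\,k_j(i')\,\bigl(s_j(i')-s_j(i)\bigr)\neq 0\ ,\]
contradicting Proposition~\ref{prop:hatcher}.
\end{proof}

Combining this with Theorem~\ref{thm:main}, we have

\begin{corollary}\label{coro:small}
Outside an exponentially small proportion of the complexes of length $m$,
each circuit $C$ counted in Theorem~\ref{thm:main} has the following
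property for all sufficiently large $n$. If $\Sigma$ has boundary, then
$M_C(n,\ldots,n)$ is small. If $\Sigma$ is closed, then its only closed
essential surface is the fiber.
\end{corollary}

\section{Concluding remarks}
\label{sec:remarks}

We end with three comments on the scope of these results.
\smallskip

\noindent\textsl{The smallest surfaces}

When $\xi=1$, a single move is already a barrier, so every circuit is
clean. This agrees with the classification of incompressible surfaces in
\cite{Floyd-Hatcher} and \cite{CJR}.
\smallskip

\noindent\textsl{The length of a barrier}

The recursion in Proposition~\ref{prop:existence} makes $\ell$ grow at
least exponentially with $\xi$, whereas the length of Agol's path on the
punctured sphere is quadratic in the number of punctures. We have made no
attempt to find the shortest barriers, or the best constant $\delta$ in
Theorem~\ref{thm:main}.
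\smallskip

\noindent\textsl{Other measures of complexity}

Agol also asked how common small manifolds are when $3$-manifolds are
ordered by the number of tetrahedra, or by the number of intersections in a
Heegaard diagram. Our results do not answer this question. The amount of
twisting required in Corollary~\ref{coro:small} depends on the circuit, and
the number of blocks does not take it into account.

\end{document}
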